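\documentclass[fontsize=11pt,a4paper,DIV=13]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\title{Short Proofs for Semiantichains and Unichain Coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bfseries Abstract}
\bigskip
\noindent
Saks and West conjectured that in a product of two posets a largest
semiantichain and a smallest unichain covering have the same size.
Bosek, Felsner, Knauer and Matecki proved this under decomposability
conditions on the factors and refuted it in general. We give short
proofs of both results that use no external theorem. The positive
result comes from a cheapest permutation of a poset. The gap in the
counterexample is certified by four antichains, and it can be made
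arbitrarily large while one factor keeps three elements.

\bigskip\noindent
{\bfseries Mathematics Subject Classifications (2010) 06A07, 05B40, 90C46.}

\section{Introduction}

This note concerns a packing and covering problem in products of
finite posets. A \emph{chain} is a set in which any two elements are
comparable, and an \emph{antichain} is a set in which no two distinct
elements are. Their largest sizes in a poset $P$ are its \emph{height}
$h(P)$ and its \emph{width} $w(P)$. We write $d_k(P)$ for the largest
size of a union of $k$ antichains and $c_k(P)$ for the largest size of
a union of $k$ chains, with $d_0=c_0=0$.

In a product $P\times Q$, the \emph{unichains} are the sets
$C\times\{q\}$ and $\{p\}\times D$, where $C$ is a chain of $P$ and
$D$ is a chain of $Q$. A set that meets every unichain at most once is
a \emph{semiantichain}. Let $\alpha(P,Q)$ be the largest size of a
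semiantichain and let $\theta(P,Q)$ be the least number of unichains
that cover $P\times Q$. Clearly $\alpha(P,Q)\le\theta(P,Q)$. Saks and
West~\cite{WS} proposed that equality always holds.

\begin{conjecture}\label{conj}
All posets $P$ and $Q$ satisfy $\alpha(P,Q)=\theta(P,Q)$.
\end{conjecture}

\noindent
The earlier work closest to this note is the following.
\begin{itemize}
\item Saks~\cite{Saks} settled the case where one factor is a chain.
  This case is a form of the theorem of Greene and Kleitman~\cite{GK},
  which extends Dilworth's theorem~\cite{Dil}.
\item Tovey and West~\cite{TW} viewed $\alpha$ and $\theta$ as the
  values of dual integer programs and studied the semiantichains and
  coverings that arise from partitions of the factors. Liu and
  West~\cite{LW} settled further classes of products.
\item Bosek, Felsner, Knauer and Matecki~\cite{BFKM} proved the
  conjecture for suitably decomposable factors. This is their main
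  theorem, Theorem~\ref{thm:main} below, which they note is implicit
  in~\cite{TW}. Their proof combines Saks' theorem, Greene's theorem
  on conjugate partitions~\cite{Greene}, and a count of boxes in a
  three-dimensional diagram. They also disproved the conjecture, with
  an arbitrarily large gap and two-dimensional factors.
\end{itemize}

\noindent
We reprove both results of~\cite{BFKM} from the definitions. In
Section~\ref{sec:const} a single lemma, applied to each of the two
factors, yields the main theorem. Greene's theorem drops out of the
argument, and the lemma itself needs neither Dilworth's theorem nor
any result on matchings or flows. In Section~\ref{sec:bad} we verify
the counterexample by a direct count and obtain every gap from
disjoint copies. Section~\ref{sec:comm} treats a dual question of
Trotter and West and delimits what has been reproved.

\section{Constructions}\label{sec:const}

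Put $\mu_i^P=d_i(P)-d_{i-1}(P)$ and $\lambda_j^P=c_j(P)-c_{j-1}(P)$.
As in~\cite{BFKM}, call $P$ \emph{$d$-decomposable} if it has a
partition into antichains $A_1,\dots,A_{h(P)}$ with
$|A_1|+\dots+|A_k|=d_k(P)$ for all $k$. Call it
\emph{$c$-decomposable} if it has a partition into chains
$C_1,\dots,C_{w(P)}$ with $|C_1|+\dots+|C_k|=c_k(P)$ for all $k$.
Both lists are continued by empty sets. Thus $|A_i|=\mu_i^P$ and
$|C_j|=\lambda_j^P$, so these numbers are the ones that carry the same
names in~\cite{BFKM}.

Our only tool is the nontrivial half of the Greene--Kleitman theorem,
and we prove it in full. Obtaining it from optimization duality is an
idea of Hoffman and Schwartz~\cite{HS}, Fomin~\cite{Fomin} and
Frank~\cite{Frank}; see also \cite[Theorem~14.8]{Sch} and the accounts
in~\cite{BF,CGJT}. The proof below reduces that approach to the choice
of one permutation. Encoding chains by successors goes back to
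Fulkerson~\cite{Ful}, and the functions $f$ and $g$ are Egerv\'ary's
dual variables~\cite{Eg}, found in the standard way from shortest
walks.

\begin{lemma}\label{lem}
For every poset $R$ and every $k\ge1$ there is a partition of $R$ into
$m$ chains and $s$ further elements, for some $m,s\ge0$ with
$km+s\le d_k(R)$.
\end{lemma}

\begin{proof}
Give a step from $x\in R$ to $y\in R$ the cost
\[
\gamma(x,y)=
\begin{cases}
0&\text{if }x<y,\\
1&\text{if }x=y,\\
k&\text{otherwise,}
\end{cases}
\]
and choose a permutation $\pi$ of $R$ that minimizes
$K=\sum_x\gamma(x,\pi x)$. A nontrivial cycle of $\pi$ cannot go up in
every step. Cutting the nontrivial cycles at all steps that do not go
up leaves chains, one for each cut. If there are $m$ cuts and $s$
fixed points, then $K=km+s$. It remains to find $k$ antichains that
cover at least $K$ elements.

In the complete digraph on $R$, give the arc $(x,y)$ the length
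$\gamma(x,\pi y)-\gamma(y,\pi y)$. No directed cycle has negative
length: otherwise, replacing $\pi x$ by $\pi y$ for each of its arcs
$(x,y)$ would give a cheaper permutation. Hence among the walks
starting at $x$ there is a shortest one. Its length $f(x)$ is an
integer, and for all $x,y$ we have
\[
f(x)\le\gamma(x,\pi y)-\gamma(y,\pi y)+f(y).
\]
Define $g$ by $g(\pi y)=f(y)-\gamma(y,\pi y)$. Since $\pi$ is a
bijection,
\[
f(x)-g(z)\le\gamma(x,z)\quad\text{for all }x,z,
\qquad\text{and}\qquad
\sum_x\bigl(f(x)-g(x)\bigr)=K.
\]
Each term of this sum is an integer not exceeding $\gamma(x,x)=1$. So
the set $X=\{x: f(x)-g(x)=1\}$ has at least $K$ elements. For
$x,z\in X$,
\[
f(x)-f(z)=f(x)-g(z)-1\le\gamma(x,z)-1.
\]
The right side is at most $k-1$, so $f$ takes at most $k$ values on
$X$. It is negative when $x<z$, so the elements of $X$ with a given
value form an antichain.
\end{proof}

\begin{theorem}[\cite{BFKM}]\label{thm:main}
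Let $P$ and $Q$ be $d$-decomposable, and let $P$ also be
$c$-decomposable. Then
\[
\alpha(P,Q)=\theta(P,Q)
=\sum_{i=1}^{\min(h(P),h(Q))}\mu_i^P\mu_i^Q
=\sum_{j=1}^{w(P)}d_{\lambda_j^P}(Q).
\]
\end{theorem}

\begin{proof}
Let $(A_i)$ and $(C_j)$ be the antichain and chain partitions of $P$
given by the hypothesis, and let $(B_i)$ be the antichain partition of
$Q$.

First apply the lemma to $Q$ with $k=|C_j|$. The set $C_j\times Q$ is
covered by the $km$ unichains $\{p\}\times D$, where $p\in C_j$ and
$D$ is one of the $m$ chains, together with the $s$ unichains
$C_j\times\{q\}$, where $q$ is one of the further elements. Summing
over $j$ gives
\begin{equation}\label{eq:cover}
\theta(P,Q)\le\sum_j d_{|C_j|}(Q).
\end{equation}

Next apply the lemma to $P$ with any $k\ge1$. The $m$ chains cover at
most $c_m(P)=\sum_{j\le m}|C_j|$ elements, so $s\ge\sum_{j>m}|C_j|$.
Therefore
\[
d_k(P)\ \ge\ km+\sum_{j>m}|C_j|\ \ge\ \sum_j\min(k,|C_j|)\ \ge\ d_k(P),
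\]
where the last step holds because $k$ antichains contain at most $k$
elements of a chain. So equality holds throughout, and taking
differences in $k$ shows that $|A_i|$ is the number of $j$ with
$|C_j|\ge i$. Consequently
\begin{equation}\label{eq:count}
\sum_j d_{|C_j|}(Q)=\sum_j\sum_{i\le|C_j|}|B_i|=\sum_i|A_i|\,|B_i|.
\end{equation}

The last sum is the size of $\bigcup_i A_i\times B_i$. This set is a
semiantichain: two of its points that agree in one coordinate lie in
the same $A_i\times B_i$, so they are incomparable in the other. Now
\eqref{eq:cover} and \eqref{eq:count} give
$\theta(P,Q)\le\sum_i|A_i||B_i|\le\alpha(P,Q)\le\theta(P,Q)$, which
proves all the stated equalities.
\end{proof}

\section{The bad example}\label{sec:bad}

Let $V$ be the poset on $\{v_0,v_1,v_2\}$ whose only relations are
$v_0<v_1$ and $v_0<v_2$. Let $P$ be the poset of the permutation
\[
7\ \ 6\ \ 2\ \ 9\ \ 5\ \ 1\ \ 8\ \ 4\ \ 3,
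\]
so that $x$ is below $y$ when $x$ is the smaller number and stands to
the left of $y$. Its chains are the increasing subsequences and its
antichains are the decreasing ones.

This is the example of~\cite{BFKM} in different notation: their
elements $u_1,\dots,u_4$, $x$, $w_1,\dots,w_4$ correspond to
$7,6,2,1$, $5$, $4,3,8,9$. Their analysis uses a structure result for
semiantichains in products with a weak order, and then examines how a
covering by twelve unichains would have to meet a particular maximum
semiantichain. We use instead the four antichains of $P$ in
Table~\ref{tab}. In the language of linear programming they give a
half-integral semiantichain of weight $25/2$.

\begin{table}[htb]
\[
\begin{array}{l|ccccccccc|c}
   &7&6&2&9&5&1&8&4&3&\text{size}\\\hline
A  &\bullet&\bullet&&&\bullet&&&\bullet&\bullet&5\\
A' &\bullet&\bullet&\bullet&&&\bullet&&&&4\\
B  &&&&\bullet&&&\bullet&\bullet&\bullet&4\\
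B' &&&&\bullet&\bullet&\bullet&&&&3
\end{array}
\]
\caption{Four antichains of $P$. No element lies in more than two of
them.}\label{tab}
\end{table}

\begin{theorem}[\cite{BFKM}]\label{thm:bad}
We have $\alpha(P,V)\le12$ and $\theta(P,V)\ge13$. Hence
Conjecture~\ref{conj} is false.
\end{theorem}

\begin{proof}
Consider the six sets
\[
A\times\{v_1\},\quad A'\times\{v_1\},\quad
A\times\{v_2\},\quad A'\times\{v_2\},\quad
B\times\{v_0\},\quad B'\times\{v_0\},
\]
and let the weight of a point be the number of these sets containing
it. The total weight is $5+4+5+4+4+3=25$. A unichain $C\times\{v_i\}$
meets at most two of the sets, each at most once, so its weight is at
most $2$. A unichain $\{p\}\times D$ misses $v_1$ or $v_2$, so its
weight is at most the number of marks in column $p$, again at most
$2$. Thus every covering has at least $13$ unichains.

The five chains $\{6\},\{7,9\},\{2,5,8\},\{1,4\},\{3\}$ cover $P$. An
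antichain with more than four elements must therefore contain $6$ and
$3$. It then avoids $8$ and $9$, which are above $6$, and it avoids
$1$ and $2$, which are below $3$. So it is $A$. An antichain disjoint
from $A$ has at most two elements, as $P\setminus A$ is the union of
the chains $\{2,9\}$ and $\{1,8\}$.

For a semiantichain $S$, the sets $S_i=\{p:(p,v_i)\in S\}$ are
antichains, and $S_0$ is disjoint from $S_1$ and $S_2$. If $S_0=A$,
then $|S|\le5+2+2$. If $S_1=A$ or $S_2=A$, then $|S|\le2+5+5$.
Otherwise $|S|\le4+4+4$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $P_t$ be the disjoint union of $t\ge1$ copies of $P$. Then $P_t$
and $V$ are two-dimensional, and
$\theta(P_t,V)-\alpha(P_t,V)=t$.
\end{corollary}

\begin{proof}
Both bounds in Theorem~\ref{thm:bad} are attained. The semiantichain
$(A'\times\{v_1,v_2\})\cup(B\times\{v_0\})$ has $12$ points. For a
covering, use five unichains for $P\times\{v_2\}$, two for
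$\{2,5,8\}\times\{v_0,v_1\}$, and the unichain
$\{p\}\times\{v_0,v_1\}$ for each of the other six elements $p$.

A unichain of $P_t\times V$ involves only one copy of $P$, so
$\alpha(P_t,V)=12t$ and $\theta(P_t,V)=13t$. Finally, both factors are
posets of permutations. For $V$ take $1\,3\,2$. For $P_t$ write down
$t$ copies of the permutation of $P$, each on smaller numbers than the
one before.
\end{proof}

If connected factors are wanted, add a greatest element to $P_t$. This
preserves the dimension, raises $\alpha$ by at most $2$ and does not
lower $\theta$.

\section{Further comments}\label{sec:comm}

\subsection{The dual question}

Exchanging the words chain and antichain in the definitions of
Section~1 gives \emph{uniantichains} and \emph{semichains}. Trotter
and West~\cite{TrW} asked whether the analogue of
Conjecture~\ref{conj} holds for them, and \cite{BFKM} answers this
negatively by passing to conjugate posets. In our notation that step
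consists of reading the permutations backwards, which exchanges chains
and antichains. So in the product of the posets of
$3\,4\,8\,1\,5\,9\,2\,6\,7$ and $2\,3\,1$, a largest semichain has
$12$ points, while a covering needs $13$ uniantichains.

\subsection{Scope of the proofs}

The proof of Theorem~\ref{thm:main} uses only that the $B_i$ are
disjoint antichains with $|B_1|+\dots+|B_k|=d_k(Q)$ whenever $k$ is
the size of some $C_j$. If all $C_j$ have the same size $h$, then
every poset $Q$ has such antichains, and we obtain
$\alpha(P,Q)=\theta(P,Q)=w(P)\,d_h(Q)$. This contains Saks' theorem on
unichain coverings and the theorem on rectangular posets
in~\cite{BFKM}.

Corollary~\ref{cor:gap} takes the place of the family used
in~\cite{BFKM} to enlarge the gap, in which both factors grow. We make
no claim about the exact gap in that family, nor about the minimality
of the example, which \cite{BFKM} studies by computer.

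\end{document}
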